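\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent\textsc{Proof}: }
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{rem}[pro]{Remark}
\numberwithin{equation}{section}

\title{\Large\textbf{Forced vibrations of resonant wave equations\\
without sign conditions on the forcing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the completely resonant wave equation
$\square u=\e(\beta u^{2k}+h)$ with Dirichlet boundary conditions has, for small
$\e$, a time-periodic solution for every $h$ orthogonal to the kernel of
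$\square$. This removes the sign hypothesis from the existence and regularity
theorem of Berti and Biasco. The solution has norm $O(|\e|^{-1/(2k-1)})$, and
this exponent is optimal. For regular forcing not orthogonal to the kernel, the
exact exponent is $-1/(4k-1)$. We also find weak solutions of size $O(\e)$ under
a coercivity inequality alone, and bounded weak solutions for every polynomial
nonlinearity of odd degree. For these we solve the bifurcation equation by a
continuous selection argument, which needs no monotonicity.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the forced wave equation
\begin{equation}\label{P}
\square u=\e f(t,x,u),\qquad u(t,0)=u(t,\pi)=0,\qquad u(t+2\pi,x)=u(t,x),
\end{equation}
where $\square:=\partial_{tt}-\partial_{xx}$ and $\e\neq0$ is small. At $\e=0$
the solutions form the infinite dimensional space
$$
N:=\{\,v_p(t,x):=p(t+x)-p(t-x)\ |\ p\in L^2(\T)\,\},\qquad \T:=\R/2\pi\mathbb Z .
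$$
The component of \eqref{P} along $N$, called the kernel equation, has no
compactness.

Rabinowitz [R67]-[R71] solved it when $f$ is monotone in $u$; see also [BN78].
For non-monotone nonlinearities of linear growth, Willem [W81] and Hofer [H82]
obtained solutions for a dense set of forcing terms, and Coron [C83] for
symmetric ones. Castro and his collaborators treated further classes of forcing
terms, see [CCDS17]-[CCD21]. Caicedo and Castro [CC09] found an asymptotically
linear wave equation with smooth data and no continuous solution.

The work closest to ours is that of Berti and Biasco [BBi06]. For
$f=\beta u^{2k}+h(t,x)$, with $h\in N^\bot$ and $h>0$ a.e., they found a solution
of size $O(\e)$, which is smooth if $h$ is. More generally, they only need a
strictly positive (or negative) solution $H$ of $\square H=h$. Caicedo, Castro
and Duque [CCD11] gave other sufficient conditions, by studying an operator which
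describes the projection onto $N$. To our knowledge, all existence results for
this nonlinearity put some condition on $h\in N^\bot$, and none covers
$h\notin N^\bot$.

Here we treat
\begin{description}
\item $f=\beta u^{2k}+h(t,x)$ for \emph{every} $h\in N^\bot$, and also for
$h\notin N^\bot$, with optimal exponents, see \emph{Theorem 1};
\item $f=\beta(x)u^{2k}+o(u^{2k})+h(t,x)$, with solutions of size $O(\e)$
although $H$ may change sign, see \emph{Theorem 2};
\item $f=P(u)+h(t,x)$ with $P$ any polynomial of odd degree, see
\emph{Theorem 3}.
\end{description}

\subsection{Main Results}

Let $\Omega:=\T\times(0,\pi)$. As in [BBi06], $E:=H^1(\Omega)\cap C_0^{1/2}(\oO)$,
where the subscript indicates functions vanishing at $x=0,\pi$. We set
$E_j:=H^{j+1}(\Omega)\cap C^j(\oO)$. We denote by $\|\cdot\|_q$ the $L^q$-norm
and by $\Pi$ the orthogonal projector of $L^2(\Omega)$ onto $N$. A \emph{weak
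solution} of \eqref{P} is a function $u\in L^\infty(\Omega)$ such that
$\int_\Omega u\,\square\varphi=\e\int_\Omega f(t,x,u)\varphi$ for all
$\varphi\in C^2_0(\oO)$. Each statement below holds for all sufficiently small
$\e\ne0$, with constants $c,C>0$ independent of $\e$.

\medskip\noindent
{\bf Theorem 1} {\it Let $f=\beta u^{2k}+h(t,x)$, with $k\ge1$,
$\beta\in\R\setminus\{0\}$ and $h\in L^2(\Omega)$.

\smallskip\noindent
{\bf (i) (Existence and regularity)} If $\Pi h\in H^1(\Omega)$, in particular for
every $h\in N^\bot$, problem \eqref{P} has a weak solution $u\in E$ with
$$
\|u\|_E\le C|\e|^{-1/(2k-1)} .
$$
If $h\in E_{j-1}$ and $\Pi h\in H^{j+1}(\Omega)$, $j\ge1$, then $u\in E_j$ and
the same estimate holds in $E_j$. For $j\geq2$ the solution is classical.

\smallskip\noindent
{\bf (ii) (Optimality)} For $k\ge2$ there is $h\in N^\bot\cap C^\infty(\oO)$ such
that every weak solution $u\in C(\oO)$ satisfies
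$\|u\|_\infty\ge c|\e|^{-1/(2k-1)}$. For $k=1$ there is $h\in N^\bot$ such that
every weak solution $u\in E$ satisfies $\|u\|_E\ge c|\e|^{-1}/\log(1/|\e|)$.

\smallskip\noindent
{\bf (iii) (Resonant forcing)} If $0\ne\Pi h\in H^1(\Omega)$, there is a weak
solution $u\in E$ with $\|u\|_E\le C|\e|^{-1/(4k-1)}$, and every weak solution
satisfies $\|u\|_\infty\ge c|\e|^{-1/(4k-1)}$.}

\medskip
The hypothesis of (i) is also necessary, because a solution $u\in E$ gives
$\Pi h=-\beta\Pi u^{2k}\in H^1$. The solution in (i) is large, and (ii) shows
that this cannot be avoided. Thus the sign condition of [BBi06] can be dropped
from the existence and regularity statements, but not from the estimate
$O(\e)$.

Our second result says what suffices for that estimate. For $h\in N^\bot$ let
$H\in E$ be a weak solution of $\square H=h$, and put
$$
H_e(t,x):=\tfrac12\big[H(t,x)+H(t+\pi,\pi-x)\big].
$$
This function does not depend on the choice of $H$.

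\medskip\noindent
{\bf Theorem 2} {\it Let $f=\beta(x)u^{2k}+\cR(t,x,u)+h(t,x)$, where
$h\in N^\bot$, $\beta\in C([0,\pi])$, $\beta(\pi-x)=\beta(x)$, and
$\cR,\partial_t\cR,\partial_u\cR\in C(\oO\times\R)$ satisfy, uniformly on $\oO$
as $u\to0$,
$$
\cR=o(u^{2k}),\qquad\partial_t\cR=O(u^{2k}),\qquad\partial_u\cR=o(u^{2k-1}).
$$
Assume that, for some $c>0$,
\begin{equation}\label{C}
\Big|\int_\Omega\beta H_e\,v^{2k}\Big|\ge c\int_\Omega v^{2k}
\qquad\forall\,v\in N\cap L^\infty .
\end{equation}
{\bf (i)} If $k=1$, or if $\beta H_e$ does not change sign, there is a weak
solution $u\in E$ with $\|u\|_E\le C|\e|$. If moreover $h\in E_{j-1}$,
$\beta\in H^j(0,\pi)$ and $\cR,\partial_t\cR,\partial_u\cR\in C^j$, $j\geq 1$,
then $u\in E_j$, and $\|u\|_{E_j}\le C|\e|$ when $\cR=0$.

\smallskip\noindent
{\bf (ii)} For any $k$ and with no sign condition, suppose that $\cR$ has
continuous $u$-derivatives up to order $2k-1$ and that
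$\partial_u^{2k-1}\cR=o(u)$ uniformly. Then there is a weak solution with
$\|u\|_\infty\le C|\e|$.}

\begin{rem}\label{r:comp}
Part (i) contains Theorems 1 and 2 of [BBi06]. There \eqref{C} is derived from
$\beta H>0$, and pointwise positivity is used again in later estimates. If
$\beta$ has no zero in $(0,\pi)$, the conditions of (i) on $H_e$ hold whenever
$h(t,x)+h(t+\pi,\pi-x)$ has one sign and is not a.e. zero. In particular they
hold for every nonzero $h\ge0$ in $N^\bot$, however small its support. Part (i)
may overlap with [CCD11], whose full text we could not consult. The main new
point of Theorem 2 is (ii).
\end{rem}

\begin{rem}\label{r:sharp}
For $k\ge2$ the smooth $h$ of Theorem 1-(ii) satisfies \eqref{C}. For this $h$,
weak solutions of size $O(\e)$ exist and are all discontinuous. Hence $L^\infty$
cannot be replaced by $E$ in Theorem 2-(ii). Without \eqref{C}, weak solutions
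of size $O(\e)$ may fail to exist even for smooth $h$, see remark \ref{r:none}.
\end{rem}

The method behind Theorem 2-(ii) also removes monotonicity from the existence
results of [R67]-[R71] and [BBi06, Theorem 3], for analytic nonlinearities and
bounded weak solutions. No growth restriction is needed.

\medskip\noindent
{\bf Theorem 3} {\it Let $f=g(t,x,u)+h(t,x)$, with $h\in L^2(\Omega)$ and
$\Pi h\in L^\infty$. Suppose that the real function $g$ extends to a continuous
function on $\oO\times\mathcal U$, holomorphic in $u$, where
$\mathcal U\subset\mathbb C$ is an open set containing $\R$. Suppose also that,
uniformly on $\oO$,
\begin{equation}\label{sharp}
{\rm sign}(u)\,\big[g(t,x,u)-g(t+\pi,\pi-x,-u)\big]\to+\infty
\quad(\mbox{or }-\infty)\qquad\mbox{as }|u|\to\infty .
\end{equation}
Then \eqref{P} has a weak solution with $\|u\|_\infty\le C$.}

\begin{rem}
Theorem 3 applies to $g=u+10\sin u$ and to all polynomials of odd degree. The
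existence proof in Theorem 1-(i) applies to all polynomials of degree $2k$,
since the lower order terms tend to zero after rescaling. So \eqref{P} with
$f=P(u)+h$ and $\Pi h\in H^1$ is solvable for every nonconstant polynomial $P$.
\end{rem}

\begin{rem}
Two questions remain open. We do not know whether the logarithm in Theorem
1-(ii) is needed. Nor do we know whether every $h\in N^\bot$ admits weak
solutions, possibly discontinuous, which stay bounded in $L^\infty$ as $\e\to0$.
\end{rem}

\subsection{Scheme of the Proof}

For Theorem 1-(i) we rescale \eqref{P} to $\square U=U^{2k}+\mu h$ and perturb
the positive stationary solution of the unforced equation. The issue is to
exclude, for every $k$, all resonances between this solution and the integer
time frequencies. We do so by showing that a phase shift always lies strictly
between $0$ and $\pi/2$ (Lemma \ref{l:nondeg}).

For the other existence results we first solve the range equation, following
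[BBi06]. The kernel equation then takes the form $G_p(s,p(s))=0$, where the
scalar function $G_p(s,y)$ depends \emph{compactly} on $p$. Without
monotonicity, $G_p(s,\cdot)$ may have several zeros, none of which can be
followed continuously. However, the set of zeros at which it changes sign is
lower semicontinuous. A theorem of Fryszkowski [F83] then allows us to choose
among them continuously \emph{in $L^1$}, and Schauder's theorem applies. Lower
semicontinuous sets of roots are a known tool for implicit differential and
integral equations, see [Ri82]-[CaCu97]. We are not aware of an earlier use for
\eqref{P}.

For Theorem 1-(ii) we show that, for suitable $h$, any solution below the scale
$|\e|^{-1/(2k-1)}$ is in fact $O(\e)$ in $L^{2k}$. The kernel equation then
forces $p$ to jump ($k\ge2$) or to oscillate rapidly ($k=1$).

\section{Preliminaries}

The map $(t,x)\mapsto(s,r):=(t+x,t-x)$ identifies $\Omega$ with $\T^2$ minus its
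diagonal, and $\square=4\partial_s\partial_r$. We write functions in either
system of coordinates. From now on $\iint$ and the norms on $\Omega$ refer to
$ds\,dr=2\,dt\,dx$, and $\int$ without limits is over $\T$. We denote by $d(s,r)$
the distance on $\T$, and set $(a\otimes b)(s,r):=a(s)b(r)$. Elements of $E$
vanish on the diagonal, so they belong to $C(\T^2)\cap H^1(\T^2)$.

The symmetry $(t,x)\mapsto(t+\pi,\pi-x)$ of [C83] exchanges $s$ and $r$. We call
$F_e$ and $F_o$ the even and odd parts of $F$ under this exchange. Since
$v_p=p(s)-p(r)$ is odd, even functions belong to $N^\bot$. With
$\widetilde F(s):=\int[F(s,r)-F(r,s)]\,dr$ we have
\begin{equation}\label{proj}
\iint Fv_\phi=\int\widetilde F\phi,\qquad \Pi F=\frac1{4\pi}v_{\widetilde F}.
\end{equation}
If $\int p=0$, then $p(s)=\frac1{2\pi}\int v_p\,dr$, so
$\|p\|_q\le\|v_p\|_q\le C\|p\|_q$.

Let $K:=\square^{-1}(I-\Pi)$, with values in $N^\bot$. It preserves parity. The
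equation $\square u=F$ holds weakly if and only if $\Pi F=0$ and $u-\Pi u=KF$. We
use the classical bounds
\begin{equation}\label{K}
\begin{gathered}
\|KF\|_E\le C\|F\|_2,\qquad\|KF\|_\infty\le C\|F\|_1,\\
\|KF\|_{E_j}\le C\|F\|_{E_{j-1}},\qquad\|\Pi F\|_E\le C\|F\|_{H^1},
\end{gathered}
\end{equation}
see [BCN80] and the formulas in [BBi06, Section 2].

The formula in the next lemma goes back to Berti and Bolle [BB03]. The second
lemma extends [BBi06, Proposition 4.1].

\begin{lem}\label{l:pos}
Let $F\in L^2$ be even, and let $I,I'$ be the two arcs of $\T$ with endpoints
$s,r$. Then $KF(s,r)=\frac18\iint_{I\times I'}F$. In particular $KF\ge0$ if
$F\ge0$. Moreover
\begin{equation}\label{low}
K(v^{2k})(s,r)\ge c\,d(s,r)\,\|v\|_{2k}^{2k}\qquad\forall\,v\in N\cap L^\infty .
\end{equation}
\end{lem}

\begin{lem}\label{l:coer}
Let $B\in C(\T^2)$ be even and nonnegative. Suppose that $\int B(s,r)\,dr>0$ for
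every $s$, and that $B>0$ on $I\times I'$, where $I,I'$ are the open arcs
determined by some two distinct points. Then $\iint Bv^{2k}\ge c\iint v^{2k}$ for
all $v\in N\cap L^\infty$. This applies in particular if $B>0$ off the diagonal.
\end{lem}

Both lemmas are proved in the Appendix. We shall often meet the polynomial
\begin{equation}\label{psi}
\psi(b,z):=(b+z)^{2k}-(b-z)^{2k}
=2\sum_{i\ {\rm odd}}\binom{2k}{i}b^iz^{2k-i}=4k\,b\,z^{2k-1}+\dots
\end{equation}

\section{The Lyapunov-Schmidt decomposition}

After rescaling, each of our problems has the form
\begin{equation}\label{gen}
\square U=h_0+\delta F(U),\qquad F(U):=g(\cdot,U)+h_1 .
\end{equation}
Here $\delta\neq0$, $h_0\in N^\bot$, $h_1\in L^2$ and
$g,\partial_ug\in C(\oO\times\R)$. Let $H:=Kh_0$.

\subsection{The Range equation}

Let $B_R:=\{p\ |\ \|p\|_\infty\le R\}$, regarded as a closed convex subset of
$L^1(\T)$. On $B_R$ all the $L^q$-topologies with $q<\infty$ coincide. By
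\eqref{K} and the contraction principle in the unit ball of $L^\infty$, for
$|\delta|\le\delta_0$ and $p\in B_R$ there is a unique $w_p$ in that ball with
$$
w_p=\delta KF(H+v_p+w_p).
$$
It satisfies $\|w_p\|_E\le C|\delta|$ and $\|w_p-w_{p'}\|_E\le C\|p-p'\|_2$. The
constants $\delta_0$ and $C$ depend only on $R$, $\|H\|_\infty$, $\|h_1\|_2$ and
bounds for $g,\partial_ug$ on compact sets.

\subsection{The Kernel equation}

Put $W_p:=H+w_p$ and, for $|y|\le R$,
\begin{equation}\label{G}
\begin{aligned}
G_p(s,y):=\widetilde h_1(s)+\int\Big[&g\big(s,r,W_p(s,r)+y-p(r)\big)\\
&-g\big(r,s,W_p(r,s)-y+p(r)\big)\Big]dr .
\end{aligned}
\end{equation}
By \eqref{proj},
\begin{equation}\label{test}
\int G_p(s,p(s))\,\phi(s)\,ds=\iint F(W_p+v_p)\,v_\phi .
\end{equation}
Hence $U=W_p+v_p$ solves \eqref{gen} if and only if $G_p(s,p(s))=0$ a.e.

Let $Y$ be the Banach space of bounded functions on $\T\times[-R,R]$, measurable
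in $s$ and continuous in $y$, with the supremum norm. Suppose $\widetilde h_1$
is bounded. Then $p\mapsto G_p$ is continuous from $B_R$ to $Y$. Its range is
relatively compact, because the functions $G_p-\widetilde h_1$ are uniformly
bounded and equicontinuous. Indeed, the $W_p$ are equicontinuous, $p$ is not
evaluated at $s$ in \eqref{G}, and a jump of $g$ across the diagonal contributes
only $O(d(s,s'))$ to the difference of the values at $s$ and $s'$.

We use the following result. A set $S\subset L^1(\T)$ is \emph{decomposable} if
${\bf1}_Ap+{\bf1}_{\T\setminus A}p'\in S$ for all $p,p'\in S$ and all measurable
$A$.

\medskip\noindent
{\bf Selection theorem} [F83]. {\it A lower semicontinuous multivalued map from a
compact metric space into $L^1(\T)$, with nonempty closed decomposable values,
has a continuous selection.}

\begin{lem}\label{l:sel}
Let $\cK\subset Y$ be compact. Suppose that, for all $G\in\cK$ and $s\in\T$, the
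function $G(s,\cdot)$ has finitely many zeros and $G(s,-R)<0<G(s,R)$. Then there
is a continuous map $\sigma:\cK\to B_R$ such that $G(s,\sigma(G)(s))=0$ a.e.
\end{lem}

\pf Let $Z(G,s)$ be the finite nonempty set of zeros at which $G(s,\cdot)$
changes sign. An open interval $O\subset(-R,R)$ meets $Z(G,s)$ if and only if
$G(s,\cdot)$ takes both signs at rational points of $O$. This condition is
measurable in $s$ and open in $G$. So $Z$ is measurable in $s$ and lower
semicontinuous in $G$.

Let $S(G)\subset B_R$ be the set of measurable selections of $Z(G,\cdot)$. It is
nonempty by the Kuratowski--Ryll-Nardzewski theorem, and it is closed and
decomposable. Let $G_n\to G$ and $p\in S(G)$. Choose measurably a point $p_n(s)$
of $Z(G_n,s)$ nearest to $p(s)$. Then $p_n\to p$ a.e., hence in $L^1$. Thus $S$
is lower semicontinuous, and the selection theorem applies. \qed

\begin{pro}\label{p:ker}
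Let $1\le q<\infty$, $\rho,R>0$ and $D:=\{p\in B_R\ |\ \|p\|_q\le2\rho\}$. Let
$p\mapsto G_p$ be any continuous map from $B_R$ to $Y$ with relatively compact
range. Assume that, for $p\in D$ and $s\in\T$:
\begin{itemize}
\item[(a)] $\int G_p(s,p(s))\,ds=0$;
\item[(b)] $\int G_p(s,p(s))\,p(s)\,ds>0$ if $\int p=0$ and $\|p\|_q\ge\rho$;
\item[(c)] $\pm G_p(s,\pm R)\ge1$;
\item[(d)] either $\partial_y^mG_p\ge c$ for some fixed $m\ge1$ and $c>0$, or the
functions $G_p(s,\cdot)$ extend holomorphically, with a uniform bound, to a fixed
complex neighbourhood of $[-R,R]$.
\end{itemize}
Then there is $p\in D$ with $\int p=0$ and $G_p(s,p(s))=0$ a.e.
\end{pro}

\pf Let $\cK$ be the compact set of the functions $\lambda(G+b)+(1-\lambda)y$,
where $0\le\lambda\le1$, $|b|\le1/2$ and $G$ lies in the closure of
$\{G_p\ |\ p\in D\}$. By (c), they are negative at $y=-R$ and positive at $y=R$.

They also have finitely many zeros for each $s$. This is clear if $\lambda=0$.
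Let $\lambda>0$. In the first case of (d), their divided differences of order
$m$ in $y$ are at least $\lambda c/m!$, so there are at most $m$ zeros. In the
second case they are analytic in $y$ by Montel's theorem, and not identically
zero. Let $\sigma$ be given by Lemma \ref{l:sel}.

Take a continuous $\lambda:B_R\to[0,1]$, equal to $1$ for $\|p\|_q\le\rho$ and to
$0$ for $\|p\|_q\ge2\rho$. Set
$$
\Gamma_p(s,y):=\lambda(p)\Big(G_p(s,y)+\frac1{4\pi R}\int p\Big)+(1-\lambda(p))\,y .
$$
Then $\Gamma_p\in\cK$, and $p\mapsto\sigma(\Gamma_p)$ maps $B_R$ continuously
into its compact subset $\sigma(\cK)$. By Schauder's theorem there is a fixed
point $p$, and $\Gamma_p(s,p(s))=0$ a.e. Integrating this identity and using (a),
we get $\int p=0$. Multiplying it by $p$ and integrating, we get
$$
\lambda(p)\int G_p(s,p(s))\,p(s)\,ds+(1-\lambda(p))\int p^2=0 .
$$
By (b) this forces $\|p\|_q<\rho$. Hence $\lambda(p)=1$ and $\Gamma_p=G_p$. \qed

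For the map \eqref{G}, condition (a) always holds: take $\phi=1$ in
\eqref{test}.

\subsection{Regularity}

As in [R67]-[BBi06] we use the difference quotient $D_\tau$ in time. It commutes
with $\Pi$, and $D_\tau v_p=v_{D_\tau p}$.

\begin{lem}\label{l:reg}
Let $U\in C(\oO)$ be a weak solution of \eqref{gen}, with $\partial_tg$
continuous and $\Pi h_1\in H^1$. Put $B:=\partial_ug(\cdot,U)$ and suppose that
$$
a_B(s):=\int[B(s,r)+B(r,s)]\,dr>0\qquad\forall\,s\in\T .
$$
Then $U\in E$. Suppose further that $h_0,h_1\in E_{j-1}$, $\Pi h_1\in H^{j+1}$
and $g=\beta(x)u^{2k}+\cR$, with $\beta\in H^j$ and
$\cR,\partial_t\cR,\partial_u\cR\in C^j$. Then $U\in E_j$. The bounds for $U$
depend only on the modulus of continuity of $B$ and on upper bounds for
$|\delta|$, $\|U\|_\infty$, $1/a_B$ and the corresponding norms of the data.
\end{lem}

\pf By \eqref{proj}, $4\pi\Pi(Bv_\phi)=v_{a_B\phi-T\phi}$, where $T$ is the
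integral operator with kernel $B(s,r)+B(r,s)$ and $a_B\phi-T\phi$ has zero mean.
Approximating the kernel in $L^2(\T^2)$ by a smooth one, we find
$\|T\phi\|_2\le\frac12(\min a_B)\|\phi\|_2+C\|\phi\|_{H^{-1}}$. Therefore
\begin{equation}\label{fred}
\|\phi\|_2\le C\big(\|\Pi(Bv_\phi)\|_2+\|\phi\|_{H^{-1}}\big).
\end{equation}

Write $U=v_p+W$, with $\int p=0$ and $W=H+\delta KF(U)\in E$. We have
$D_\tau[g(\cdot,U)]=B_\tau D_\tau U+O(1)$, where $B_\tau\to B$ uniformly as
$\tau\to0$. Applying $D_\tau$ to $\Pi F(U)=0$ gives
$\|\Pi(Bv_{D_\tau p})\|_2\le C+o(1)\|D_\tau p\|_2$. Since
$\|D_\tau p\|_{H^{-1}}\le C\|p\|_2$, \eqref{fred} bounds $D_\tau p$ in $L^2$. So
$p\in H^1$ and $U\in E$.

Suppose now $U\in E_{i-1}$, with $1\le i\le j$. Then $p\in H^i$ and
$g(\cdot,U)\in E_{i-1}$, so $W\in E_i$ by \eqref{K}. Differentiating $i$ times in
$t$ gives
\begin{equation}\label{diff}
\Pi\big(Bv_{p^{(i)}}+A\big)=-\partial_t^i\Pi h_1\in N\cap H^1 .
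\end{equation}
Here $A$ is a polynomial in $(\partial_t^l\partial_u^ng)(\cdot,U)$ with
$l+n\le i$, in $\partial_t^lW$ with $l\le i$, and in $\partial_t^lv_p$ with
$l<i$. Thus $A$ is bounded and $\partial_tA,\partial_tB\in L^2$. By \eqref{diff},
$a_Bp^{(i)}-Tp^{(i)}$ is bounded. Since $T$ maps $L^2$ into $L^\infty$, $p^{(i)}$
is bounded. Applying $D_\tau$ to \eqref{diff} now bounds
$\Pi(Bv_{D_\tau p^{(i)}})$ in $L^2$. By \eqref{fred}, $p\in H^{i+1}$, and so
$U\in E_i$. \qed

\section{Proof of Theorem 1}

Multiplying $u$ and $h$ by a constant, we may assume $\beta=1$. Odd roots of
negative numbers are taken to be real.

\subsection{Existence and regularity}

The substitution $u=\e^{-1/(2k-1)}U$ gives
\begin{equation}\label{big}
\square U=U^{2k}+\mu h,\qquad\mu:=|\e|^{2k/(2k-1)} .
\end{equation}
Put $n:=2k$, $L:=\pi/2$ and $\xi:=x-L$. The solution of $-S''=S^n$, $S(0)=M>0$,
$S'(0)=0$ is even and concave. By scaling we choose $M$ so that its first
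positive zero is $L$. Then $S(\xi)$ solves \eqref{big} for $\mu=0$, and $S'<0$ on
$(0,L]$. Let $Q:=nS^{n-1}$.

\begin{lem}\label{l:nondeg}
For every integer $l\ge0$, the problem $\phi''+(l^2+Q)\phi=0$, $\phi(\pm L)=0$
has only the trivial solution.
\end{lem}

\pf Since $Q$ is even, we may suppose that $\phi$ is even or odd. For $l=0$ the
odd and the even solutions of the equation are the multiples of
$$
S'\qquad\mbox{and}\qquad Z:=\frac{2}{n-1}S+\xi S',
$$
and neither function vanishes at $L$. We note that
$Z'=\frac{n+1}{n-1}S'-\xi S^n<0$ on $(0,L]$.

Let $l\ge1$ and $\phi\not\equiv0$. Write $\phi=A\sin(l\xi+\eta)$ and
$\phi'=lA\cos(l\xi+\eta)$, with $A(\xi)\neq0$. Then
$$
\eta'=\frac Ql\sin^2(l\xi+\eta),
$$
with $\eta(0)=0$ if $\phi$ is odd and $\eta(0)=-\pi/2$ if $\phi$ is even. The
condition $\phi(L)=0$ makes $\eta(L)-\eta(0)$ a multiple of $\pi/2$. This
difference is positive, so it suffices to prove that it is less than $\pi/2$.

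We compare with the case $l=0$. If $\phi_0''+Q\phi_0=0$, then, where
$\phi_0'\ne0$, the function $\zeta[\phi_0]:=\phi_0/\phi_0'-\xi$ solves
\begin{equation}\label{ric}
\zeta'=Q\,(\xi+\zeta)^2 .
\end{equation}

\noindent{\sl First case: $\phi$ odd.} As long as $\eta<\pi/2$, the function
$\zeta:=l^{-1}\tan\eta\ge0$ satisfies
$$
\zeta'=Q\Big(\frac{\sin l\xi}{l}+\zeta\cos l\xi\Big)^2<Q\,(\xi+\zeta)^2
\qquad(0<\xi<L).
$$
The function $\zeta[S']$ is finite on $[0,L)$ and vanishes at $0$. Hence $\zeta$
exists on $(0,L)$ and $\zeta<\zeta[S']$ there. For small $b>0$ we still have
$\zeta<\zeta[S'+bZ]$ at $L/2$, and therefore on $[L/2,L)$. Since $(S'+bZ)'<0$ on
$[0,L]$, it follows that $\zeta$ is bounded. So $\eta(L)<\pi/2$.

\smallskip\noindent{\sl Second case: $\phi$ even and $l<L^2M^{n-1}$.} The
function $\zeta:=\eta/l$ is a subsolution of \eqref{ric}, and $\zeta(0)=-L/l$.
Take $\phi_0:=Z+\frac{2L}{n-1}S'$. Then $\phi_0'<0$ on $[0,L]$, and
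$$
\zeta[\phi_0](0)=-\frac1{LM^{n-1}}>\zeta(0),\qquad\zeta[\phi_0](L)=0 .
$$
Hence $\eta(L)<0$, as required.

\smallskip\noindent{\sl Third case: $\phi$ even and $l\ge L^2M^{n-1}$.} Put
$y=S/M$. Conservation of energy gives $|d\xi|=\kappa(1-y^{n+1})^{-1/2}|dy|$ for a
constant $\kappa>0$. So $L\ge\kappa$, and
$$
\int_0^LQ\,d\xi\le\kappa M^{n-1}\int_0^1\frac{ny^{n-1}}{\sqrt{1-y^n}}\,dy
=2\kappa M^{n-1}\le2LM^{n-1}.
$$
Therefore $\eta(L)-\eta(0)\le2/L=4/\pi<\pi/2$. \qed

\noindent\textsc{Proof of Theorem 1-(i).}
The space $E$ is a Banach algebra and $\Pi h\in E$. By \eqref{K},
$$
\mathcal F(U,\mu):=(I-\Pi)U-(K+\Pi)(U^{2k}+\mu h)
$$
is a smooth map from $E\times\R$ to $E$. Its zeros solve \eqref{big}, and
$\mathcal F(S,0)=0$. For $\phi=v+w$, with $v\in N\cap E$ and $w\in N^\bot\cap E$,
$$
D_U\mathcal F(S,0)\phi=\big[w-\Pi(Qw)-\Pi(Qv)\big]-K(Q\phi).
$$
The operator $v\mapsto\Pi(Qv)$ multiplies $e^{ijt}\sin jx$ by
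$\frac2\pi\int_0^\pi Q\sin^2jx\,dx$. These numbers are positive and have a
positive limit, so this operator is an isomorphism of $N\cap E$. The bracket is
therefore an isomorphism of $E$. The last term is compact, since $E$ embeds
compactly in $L^2$.

An element of the kernel of $D_U\mathcal F(S,0)$ solves $\square\phi=Q\phi$. Its
Fourier coefficients in time vanish by Lemma \ref{l:nondeg}. Hence
$D_U\mathcal F(S,0)$ is invertible, and the implicit function theorem gives
solutions $U=S+O(\mu)$ in $E$. For these, $B=2kU^{2k-1}$ is bounded in $E$ and
uniformly close to $Q$, so $a_B\ge c>0$. Lemma \ref{l:reg} gives the regularity
and a uniform bound for $U$ in $E_j$. \qed

\subsection{Optimality}\label{s:opt}

We shall prescribe $H\in E$ with $h:=\square H\in L^2$, so that $h\in N^\bot$.
Let $u=\e U$ be a continuous weak solution. Put $\delta:=\e^{2k}>0$ and
$X:=\|U\|_{2k}$. Then $\square U=h+\delta U^{2k}$, so
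$$
U=H+v+w,\qquad v=v_p,\quad\int p=0,\qquad w=\delta K(U^{2k}),
$$
with $p$ continuous. By \eqref{K} and Lemma \ref{l:pos},
$\|w\|_\infty\le C\delta X^{2k}$ and $w_e\ge0$. The kernel equation reads
\begin{equation}\label{ke}
\int\psi(U_e,U_o)(s,r)\,dr=0\quad\forall\,s,\qquad
U_e=H_e+w_e,\quad U_o=v+H_o+w_o .
\end{equation}

Call a sequence of such solutions \emph{escaping} if $X\to\infty$ and
$\delta X^{2k-1}\to0$. We allow $H$ to vary along the sequence, as long as
$\|H\|_\infty$ stays bounded. Along an escaping sequence
$\|U-v\|_\infty=o(X)$. Hence $\|v\|_{2k}/X\to1$ and
$\|U^{2k}-v^{2k}\|_1=o(X^{2k})$, and \eqref{K}, \eqref{low} give
\begin{equation}\label{har}
w_e(s,r)\ge\delta X^{2k}\big(c\,d(s,r)-o(1)\big)\qquad\mbox{uniformly.}
\end{equation}
If there is no escaping sequence, there are $c_0,C_0>0$ such that
\begin{equation}\label{gap}
|\e|\,\|u\|_{2k}^{2k-1}=\delta X^{2k-1}\le c_0\quad\Longrightarrow\quad X\le C_0 .
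\end{equation}
In that event $\|w\|_\infty\le C\delta$ and $\|p\|_{2k}\le C$.

\medskip\noindent\textsc{Proof of Theorem 1-(ii) for $k\ge2$.}

\smallskip\noindent{\bf Step 1: The forcing term.}
Let $\omega(s,r):=\frac1\pi\sin^2\frac{s-r}2$, so that $\int\omega\,dr=1$. Fix
$\gamma\in C_c^\infty(3,4)$, not identically zero. The functions
$1,\gamma,\dots,\gamma^{2k-1}$ are linearly independent on $(3,4)$. So there are
$\chi_1,\chi_2\in C_c^\infty(3,4)$ such that, for all $y$,
\begin{equation}\label{mom}
\begin{aligned}
\int\big(\omega(0,r)+\chi_1(r)\big)\big(y+\gamma(r)\big)^{2k-1}dr&=y^{2k-1}-y,\\
\int\chi_2(r)\big(y+\gamma(r)\big)^{2k-1}dr&=1 .
\end{aligned}
\end{equation}
Since $k\ge2$, comparing leading coefficients gives $\int\chi_1=\int\chi_2=0$.

Let $\lambda,\eta\in(0,1)$ be small parameters. Take
$\theta_1,\theta_2\in C_c^\infty(0,3\eta)$, with $|\theta_i|\le2$, such that on
$[\eta,2\eta]$ we have $\theta_1=1$ while $\theta_2$ increases from $-2$ to $2$.
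Define $H$ by
$$
H_e:=\lambda\Big(\omega+\sum_{i=1}^2(\theta_i\otimes\chi_i+\chi_i\otimes\theta_i)\Big),
\qquad H_o:=\theta_1\otimes\gamma-\gamma\otimes\theta_1 .
$$
It is smooth and vanishes on the diagonal.

In the binomial expansion of $\iint\theta_i(s)\chi_i(r)(p(s)-p(r))^{2k}$, the
term containing $p(s)^{2k}$ vanishes because $\int\chi_i=0$. H\"older's
inequality on the support of $\theta_i$ bounds the other terms, and we get
\begin{equation}\label{thin}
\Big|\iint(H_e-\lambda\omega)v^{2k}\Big|\le C\lambda\eta^{1/(2k)}\|v\|_{2k}^{2k}
\qquad\forall\,v\in N\cap L^\infty .
\end{equation}
By Lemma \ref{l:coer}, there is $\eta_0>0$ such that
$\iint H_ev^{2k}\ge c\lambda\|v\|_{2k}^{2k}$ for $\eta\le\eta_0$. In particular
\eqref{C} holds.

\smallskip\noindent{\bf Step 2: The $L^{2k}$-estimate.}
Fix $\lambda$ and consider an escaping sequence with $\eta\le\eta_0$. By
\eqref{ke}, \eqref{psi} and H\"older's inequality,
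$$
0=\iint\psi(U_e,U_o)\,v=4k\iint U_e\,v^{2k}+o(X^{2k})\,\|U_e\|_\infty .
$$
Here $\|U_e\|_\infty\le C(1+\delta X^{2k})$. On the other hand, Step 1,
\eqref{har} and Lemma \ref{l:coer} with $B=d$ give
$\iint U_ev^{2k}\ge cX^{2k}(1+\delta X^{2k})$. This is a contradiction. So
\eqref{gap} holds, with constants depending on $\lambda$ but not on $\eta$.

Suppose from now on that $\delta X^{2k-1}\le c_0$. Then
$\iint\psi(H_e,H_o+v)v=O(\delta)$. We compare the integrand with
$\psi(\lambda\omega,v)v$, as polynomials in $v$. The terms of degree $2k$ are
compared in \eqref{thin}. The other coefficients are bounded, and they agree
outside a set of measure $O(\eta)$. Hence
$$
4k\lambda\iint\omega v^{2k}\le\iint\psi(\lambda\omega,v)\,v
\le C_\lambda\big(\eta^{1/(2k)}+\delta\big).
$$
By Lemma \ref{l:coer}, $\|p\|_{2k}\to0$ as $(\eta,\delta)\to0$.

\smallskip\noindent{\bf Step 3: $p$ cannot be continuous.}
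For $s\in[\eta,2\eta]$ we divide \eqref{ke} by $4k\lambda$ and use \eqref{psi},
\eqref{mom} and Step 2. We obtain
$$
\big|p(s)^{2k-1}-p(s)+\theta_2(s)\big|
\le\big(C\lambda^2+o(1)\big)\big(1+|p(s)|^{2k-1}\big).
$$
Here $C$ does not depend on $\lambda$, and $o(1)\to0$ as $(\eta,\delta)\to0$ with
$\lambda$ fixed. We fix $\lambda$, and then $\eta$, so that the first factor on
the right is at most $1/10$ for all small $\delta$.

For $y\le1/2$ we have $y^{2k-1}-y+\frac1{10}(1+|y|^{2k-1})<2$. Therefore
$p(\eta)>1/2$ and, symmetrically, $p(2\eta)<-1/2$. By continuity there are
$s_1<s_2$ in $[\eta,2\eta]$ with $p(s_1)=1/2$ and $p(s_2)=-1/2$. Since
$\frac12-2^{1-2k}\ge\frac38>\frac15$, the inequality gives
$\theta_2(s_1)>0>\theta_2(s_2)$. But $\theta_2$ is increasing.

So every continuous weak solution has $|\e|\,\|u\|_{2k}^{2k-1}>c_0$. \qed

\noindent\textsc{Proof of Theorem 1-(ii) for $k=1$.}

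\smallskip\noindent{\bf Step 1: The forcing term.}
Let $\phi_1,\phi_2\ge0$ be smooth $1$-periodic functions vanishing at $0$, with
$\phi_1\phi_2\not\equiv0$. We require that $(\phi_1,\phi_2)$ equal $(1,0)$ at
$1/3$ and $(0,1)$ at $2/3$. For $n\ge1$ let $J_n:=[\frac1{n+1},\frac1n]$ and
$M_n:=\lceil2^n/n^2\rceil$. Put
$$
\alpha_i(s)=\alpha_i(s+2):=
2^{-n}\phi_i\Big(\frac{M_n}{|J_n|}\Big(s-\frac1{n+1}\Big)\Big)
\qquad\mbox{for }s\in J_n,
$$
and $\alpha_i:=0$ elsewhere on $\T$. Since $\int_{J_n}|\alpha_i'|^2\le Cn^{-2}$,
we have $\alpha_i\in H^1(\T)$.

Take $\chi_1\in C_c^\infty(4,5)$ and $\chi_2\in C_c^\infty(5,6)$, nonnegative and
with integral $1$. Take $\gamma\in C_c^\infty(5,6)$ equal to $1$ on the support
of $\chi_2$, and $\theta\in C_c^\infty(1,4)$ equal to $1$ on $[2,3]$. Define
$$
H_e:=\sum_{i=1}^2(\alpha_i\otimes\chi_i+\chi_i\otimes\alpha_i)\ge0,\qquad
H_o:=\theta\otimes\gamma-\gamma\otimes\theta .
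$$
Then $H\in E$ and $h=4\partial_s\partial_rH\in L^2$. Equation \eqref{ke} is
$\int U_eU_o\,dr=0$.

\smallskip\noindent{\bf Step 2: The $L^2$-estimate.}
Consider an escaping sequence. Put
$$
\hat p:=\frac{p-\min p}{\max p-\min p},\qquad
m(s):=\alpha_1(s)+\alpha_2(s)+\chi_1(s)+\chi_2(s)+\delta X^2 .
$$
We have $\max p-\min p\ge cX$, $\|U_o-v\|_\infty=o(X)$ and
$0\le U_e(s,r)\le Cm(s)$. Let $s$, possibly varying along the sequence, satisfy
$\hat p(s)\to1$. Then \eqref{ke} gives
$$
\int\frac{U_e(s,r)}{m(s)}\,\big(1-\hat p(r)\big)\,dr\to0,
$$
and the integrand is nonnegative. Along a subsequence, one fixed summand of
$m(s)$ is at least $m(s)/5$.

If this summand is $\delta X^2$ or $\chi_i(s)$, then $\hat p\to1$ in measure on
$A:=\{\alpha_1\alpha_2>0\}$. This follows from \eqref{har} or from
$U_e(s,r)\ge\chi_i(s)\alpha_i(r)$, respectively. If the summand is $\alpha_i(s)$,
then in the same way $\hat p\to1$ in measure on $\{\chi_i>0\}$. We then repeat
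the argument at a fixed point of that set where a subsequence of $\hat p$ tends
to $1$. There $\alpha_1=\alpha_2=0$, so one of the previous cases occurs.

Starting from maximum points of $p$, we thus find a subsequence with
$\hat p\to1$ in measure on $A$. The same argument for $1-\hat p$ gives a further
subsequence with $\hat p\to0$ in measure on $A$. Since $|A|>0$, this is a
contradiction, and \eqref{gap} holds.

\smallskip\noindent{\bf Step 3: $p$ oscillates.}
Let $u\in E$. If $\delta X>c_0$, then $\|u\|_2>c_0/|\e|$ and we are done.
Otherwise $\|w\|_\infty\le C\delta$, and the numbers $y_i:=\int\chi_ip$ are
bounded. For $s\in J_n\cup(J_n+2)$, \eqref{ke} gives
$$
\begin{aligned}
|p(s)-y_1|&\le C2^n\delta\,(1+|p(s)|)
&&\mbox{if }(\alpha_1,\alpha_2)(s)=(2^{-n},0),\\
|p(s)+\theta(s)-y_2|&\le C2^n\delta\,(1+|p(s)|)
&&\mbox{if }(\alpha_1,\alpha_2)(s)=(0,2^{-n}).
\end{aligned}
$$
So there is $c_1>0$ such that both left-hand sides are at most $1/10$ whenever
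$2^n\delta\le c_1$. Take the largest such $n$.

We have $\theta=0$ on $J_n$ and $\theta=1$ on $J_n+2$. One of $|y_1-y_2|$ and
$|y_1-y_2+1|$ is at least $1/2$. So on one of the two intervals $p$ varies by at
least $3/10$ in each of the $M_n$ periods. By the Cauchy--Schwarz inequality,
$$
\|p'\|_2\ge\frac3{10}\,M_n|J_n|^{-1/2}\ge\frac3{10}\,\frac{2^n}{n}
\ge\frac{c}{\delta\log(1/\delta)} .
$$
Finally $v=\Pi(U-H)$ gives $\|p'\|_2\le C(\|U\|_E+1)$. Since $u=\e U$ and
$\delta=\e^2$, the claim follows. \qed

\begin{rem}\label{r:none}
Let $k=1$ and $H=\alpha\otimes\chi$, where $\alpha,\chi$ are smooth and nonzero,
with disjoint supports and $\int\chi=0$. Suppose that weak solutions with
$\|u\|_\infty\le C|\e|$ exist along a sequence $\e\to0$. Equation \eqref{ke}
holds for them a.e., so a weak limit $p$ satisfies $\int H_e(H_o+v_p)\,dr=0$.
This means $\alpha(s)\int\chi^2=2\int\chi p$ a.e. on $\{\alpha\ne0\}$, which is
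impossible.
\end{rem}

\subsection{Resonant forcing}

\noindent\textsc{Proof of Theorem 1-(iii).}
The substitution $u=\e^{-1/(4k-1)}U$ gives
$$
\square U=\delta\,(U^{2k}+\delta h),\qquad\delta:=|\e|^{2k/(4k-1)} .
$$
Any weak solution satisfies
$\|U_e\|_\infty\le C\delta(\|U\|_\infty^{2k}+\delta)$. Since $U_o^{2k}$ is even,
it also satisfies $\delta\Pi h=-\Pi(U^{2k}-U_o^{2k})$. Hence
$\|\Pi h\|_2\le C\|U\|_\infty^{2k-1}(\|U\|_\infty^{2k}+\delta)$, which proves the
lower bound.

For existence we use \eqref{G} with $H=0$, $g=u^{2k}$ and $h_1=\delta h$. Then
$w_p=\delta z_p+O(\delta^2)$, where $z_p:=K(v_p^{2k})$ is even and, by \eqref{K}
and \eqref{low},
$$
c\,d(s,r)\|v_p\|_{2k}^{2k}\le z_p(s,r)\le C\|v_p\|_{2k}^{2k} .
$$
The kernel equation degenerates at $v_p=0$, so we modify it there. Let $\bar p$
be the mean of $p$. Let $\theta(p)\in[0,1]$ be continuous, equal to $1$ if
$\|v_p\|_{2k}\le\rho_0$ and to $0$ if $\|v_p\|_{2k}\ge2\rho_0$. Set
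$\widehat G_p:=\delta^{-1}G_p+\theta(p)(y-\bar p)$. For fixed $R$,
\begin{equation}\label{hat}
\widehat G_p(s,y)=4k\int z_p(s,r)\big(y-p(r)\big)^{2k-1}dr
+\theta(p)(y-\bar p)+\widetilde h(s)+O(\delta),
\end{equation}
and the $y$-derivative of the error is also $O(\delta)$.

If $\|v_p\|_{2k}\le2\rho_0$, the first two terms, evaluated at $y=p(s)$, have
$L^1$-norm at most $C(\rho_0^{4k-1}+\rho_0)$, with $C$ depending only on $k$. We
fix $\rho_0$ so that this is less than $\|\widetilde h\|_1/2$. Then, for small
$\delta$, any solution of $\widehat G_p(s,p(s))=0$ has $\theta(p)=0$, and so it
solves the kernel equation.

We check the hypotheses of Proposition \ref{p:ker} for $\widehat G_p$, with
$q=2k$. We choose $\rho$, $R$ and $\delta$ in this order. Condition (a) is clear.
For $\int p=0$, Lemma \ref{l:coer} gives
$$
\int\widehat G_p(s,p(s))\,p(s)\,ds
\ge2k\iint z_pv_p^{2k}+\int\widetilde hp-O(\delta)
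\ge c\|p\|_{2k}^{4k}-C\|p\|_{2k}-O(\delta),
$$
whence (b) for large $\rho$. For (c) and (d), let $p\in D$.

If $\|v_p\|_{2k}\le\rho_0$, then $\theta(p)=1$. The first term of \eqref{hat} is
nondecreasing in $y$, and it is bounded at $y=0$ independently of $R$. So (c)
holds for large $R$, and $\partial_y\widehat G_p\ge1/2$.

If $\|v_p\|_{2k}\ge\rho_0$, the first term is a polynomial of degree $2k-1$ in
$y$. Its leading coefficient is at least $c\rho_0^{2k}$, and the others are
bounded independently of $R$. So (c) holds for large $R$. Moreover
$\|y-p\|_{2k}\ge c\rho_0$ and $|y-p|\le2R$. Hence, for some $c_R>0$, we have
$|y-p(r)|\ge c_R$ on a set of measure at least $c_R$. The lower bound for $z_p$
then gives a uniform positive lower bound for $\partial_y\widehat G_p$.

Proposition \ref{p:ker}, with $m=1$, yields a solution $p$. The function
$\delta^{-1}w_p$ is bounded in $H^1(\T^2)$, and $\widetilde h\in H^1(\T)$. So
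\eqref{G} gives, for $s<s'$,
$$
|\widehat G_p(s,y)-\widehat G_p(s',y)|\le\int_s^{s'}b,\qquad\|b\|_2\le C,
$$
with $b$ independent of $y$. Since $\partial_y\widehat G_p\ge c$, the unique zero
$p(s)$ is absolutely continuous and $|p'|\le b/c$. Thus $U=v_p+w_p$ is bounded in
$E$. \qed

\section{Proof of Theorem 2}

The substitution $u=\e U$ gives \eqref{gen} with $h_0=h$, $h_1=0$,
$\delta=\e^{2k}$ and
$$
g=\beta U^{2k}+\cR_\e,\qquad\cR_\e(t,x,U):=\e^{-2k}\cR(t,x,\e U).
$$
On compact sets, $\cR_\e$ and $\partial_U\cR_\e$ tend uniformly to $0$ and
$\partial_t\cR_\e$ stays bounded. In case (ii), $\partial_U^{2k-1}\cR_\e$ also
tends to $0$. Since $\beta$ is even under the exchange of $s$ and $r$, for fixed
$R$ we have
\begin{equation}\label{G2}
G_p(s,y)=\int\beta\,\psi\big(H_e,\,H_o+y-p(r)\big)\,dr+o(1)
\qquad\mbox{as }\e\to0 .
\end{equation}
This expansion may be differentiated once in $y$, and $2k-1$ times in case (ii).

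By connectedness, the integral in \eqref{C} has the same sign for all $v\ne0$.
Replacing $(\delta,g)$ by $(-\delta,-g)$ if necessary, we assume it is positive.
Take $v=v_p$ with $p={\bf1}_{[s,s+\eta]}$, divide by $\eta$ and let $\eta\to0$.
This gives
$$
a(s):=\int\beta H_e(s,r)\,dr\ge c>0\qquad\forall\,s\in\T .
$$

\noindent{\bf Step 1: Existence.}
We apply Proposition \ref{p:ker} with $q=2k$. Let $\int p=0$ and $v=v_p$. Since
$\iint\beta v^{2k+1}=0$, \eqref{C} gives
$$
\iint\beta(H+v)^{2k}v\ge2k\iint\beta H_ev^{2k}-C\big(1+\|v\|_{2k}^{2k-1}\big)\ge1
$$
for $\|p\|_{2k}\ge\rho$, if $\rho$ is large. By \eqref{test}, (b) holds for any
$R$ once $\e$ is small.

The integral in \eqref{G2} is a polynomial of degree $2k-1$ in $y$, with leading
coefficient $4k\,a(s)$. For $\|p\|_{2k}\le2\rho$ its other coefficients are
bounded independently of $R$. Hence (c) holds for $R$ large and $\e$ small.

In case (ii), and also if $k=1$, we have
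$\partial_y^{2k-1}G_p=4k(2k-1)!\,a(s)+o(1)$. So (d) holds with $m=2k-1$. If
instead $\beta H_e\ge0$, then \eqref{psi} gives
$$
\partial_yG_p(s,y)\ge4k\int\beta H_e^{2k-1}(s,r)\,dr-o(1).
$$
This integral is continuous in $s$, and it is positive because $a(s)>0$. So (d)
holds with $m=1$. In all cases we obtain a weak solution $U=W_p+v_p$ with
$\|U\|_\infty\le C$. This proves (ii).

\smallskip\noindent{\bf Step 2: Regularity.}
In case (i) we have $\partial_yG_p\ge c$, so $p(s)$ is the unique zero of
$G_p(s,\cdot)$. The functions $g$ and $\partial_Ug$ depend continuously on $\e$
up to $\e=0$, uniformly on compact sets. So the $G_p$ are equicontinuous,
uniformly in $\e$. It follows that $p$, $U$ and $B=\partial_Ug(\cdot,U)$ have
moduli of continuity independent of $\e$. Moreover
$a_B(s)=\partial_yG_p(s,p(s))\ge c$. Lemma \ref{l:reg} now gives all the
assertions of (i). \qed

\noindent\textsc{Proof of Remark \ref{r:comp}.}
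If $\beta H>0$ in $\Omega$, then $\beta H_e>0$ off the diagonal, and Lemma
\ref{l:coer} gives \eqref{C}. Now let $\beta>0$ on $(0,\pi)$, $h_e\ge0$ and
$h_e\ne0$; the other signs are analogous. By Lemma \ref{l:pos},
$H_e=Kh_e\ge0$. If $(s_0,r_0)$, with $s_0\ne r_0$, lies in the support of $h_e$,
the same lemma gives $H_e>0$ on the product of the two open arcs with endpoints
$s_0,r_0$. For any given $s$ we can choose $s_0,r_0\ne s$, so
$\int\beta H_e(s,r)\,dr>0$. Again Lemma \ref{l:coer} applies. \qed

\section{Proof of Theorem 3}

We use \eqref{gen} with $h_0=0$, $h_1=h$ and $\delta=\e$. Changing the signs of
$\e$ and $f$ if necessary, we assume that the limit in \eqref{sharp} is
$+\infty$. Put $g^\sharp(s,r,u):=g(s,r,u)-g(r,s,-u)$. The function $\widetilde h$
is bounded, and for fixed $R$
$$
G_p(s,y)=\int g^\sharp\big(s,r,y-p(r)\big)\,dr+\widetilde h(s)+O(\e).
$$
We apply Proposition \ref{p:ker} with $q=1$.

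By \eqref{sharp}, $u\,g^\sharp(s,r,u)\ge2(\|\widetilde h\|_\infty+1)|u|-C$. So,
for $\int p=0$, \eqref{test} gives
$$
\int G_p(s,p(s))\,p(s)\,ds
=\frac12\iint g^\sharp(\cdot,v_p)\,v_p+\int\widetilde hp+O(\e)
\ge\|p\|_1-C-O(\e),
$$
with $C$ independent of $R$. Thus (b) holds for large $\rho$.

If $p\in D$, then $R-p\ge0$ a.e., and $R-p\ge R-\rho$ on a set of measure at
least $2\pi-2$. For $u\geq0$ the function $g^\sharp$ is bounded below, and it
tends to $+\infty$ with $u$. Hence $G_p(s,R)\ge1$ for $R$ large and $\e$ small.
The same argument applies at $-R$, and (c) follows.

Finally, $g$ is bounded and holomorphic in $u$ on a fixed complex neighbourhood
of $[-2R-1,2R+1]$. So \eqref{G} gives the second alternative of (d). We obtain a
weak solution $u=v_p+w_p$ with $\|u\|_\infty\le2R+1$. \qed

\section{Appendix}

\noindent\textsc{Proof of Lemma \ref{l:pos}.}
By density we may take $F$ smooth on $\T^2$. For $r\le s\le r+2\pi$ let
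$$
z(s,r):=\frac18\int_r^s\!\!\int_s^{r+2\pi}F(a,b)\,db\,da .
$$
Then $4z_{sr}=\frac12[F(s,r)+F(r,s)]=F$. The function $z$ vanishes at $s=r$ and
at $s=r+2\pi$. It is even, so it lies in $N^\bot$. Hence $z=KF$.

To prove \eqref{low}, integrate the inequality
$v(a,a')^{2k}\le2^{2k-1}[v(a,b)^{2k}+v(a',b)^{2k}]$ over $a,a'\in I$ and
$b\in I'$. This gives
$$
\iint_{I\times I}v^{2k}\le4^k\,\frac{|I|}{|I'|}\iint_{I\times I'}v^{2k},
$$
and the same holds with $I$ and $I'$ exchanged. Since $\min(|I|,|I'|)=d(s,r)$, we
obtain $d(s,r)\iint v^{2k}\le C\iint_{I\times I'}v^{2k}$. \qed

\noindent\textsc{Proof of Lemma \ref{l:coer}.}
Suppose the inequality fails. Then there are $p_n$ with $\int p_n=0$,
$\|p_n\|_{2k}=1$ and $\iint Bv_{p_n}^{2k}\to0$. Along a subsequence,
$p_n\rightharpoonup p$ in $L^{2k}$. By convexity $\iint Bv_p^{2k}=0$, so
$p(s)=p(r)$ a.e. on $I\times I'$. Thus $p$ is constant, and hence zero.

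Let $b(s):=\int B(s,r)\,dr\ge c>0$ and
$m_n(s):=b(s)^{-1}\int B(s,r)p_n(r)\,dr$. The $m_n$ are uniformly bounded and
tend to $0$ pointwise. By Jensen's inequality,
$$
\int b\,(p_n-m_n)^{2k}\le\iint Bv_{p_n}^{2k}\to0 .
$$
So $p_n\to0$ in $L^{2k}$, a contradiction. \qed

\section*{References}
\footnotesize
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[BBi06] Berti, M.; Biasco, L.: {\sl Forced vibrations of wave equations with
non-monotone nonlinearities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23
(2006), 439--474. Numbering as in arXiv:math/0410619.

[BB03] Berti, M.; Bolle, P.: {\sl Periodic solutions of nonlinear wave equations
with general nonlinearities}, Comm. Math. Phys. 243 (2003), 315--328.

[BCN80] Br\'ezis, H.; Coron, J.-M.; Nirenberg, L.: {\sl Free vibrations for a
nonlinear wave equation and a theorem of P. Rabinowitz}, Comm. Pure Appl. Math.
33 (1980), 667--684.

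[BN78] Br\'ezis, H.; Nirenberg, L.: {\sl Forced vibrations for a nonlinear wave
equation}, Comm. Pure Appl. Math. 31 (1978), 1--30.

[CC09] Caicedo, J. F.; Castro, A.: {\sl A semilinear wave equation with smooth
data and no resonance having no continuous solution}, Discrete Contin. Dyn. Syst.
24 (2009), 653--658.

[CCD11] Caicedo, J. F.; Castro, A.; Duque, R.: {\sl Existence of solutions for a
wave equation with non-monotone nonlinearity and a small parameter}, Milan J.
Math. 79 (2011), 207--220.

[CCD21] Caicedo, J. F.; Castro, A.; Duque, R.: {\sl A semilinear wave equation
with non-monotone nonlinearity and forcing flat on characteristics}, Electron. J.
Differential Equations, Special Issue 01 (2021), 91--99.

[CCDS17] Caicedo, J. F.; Castro, A.; Duque, R.; Sanju\'an, A.: {\sl The
semilinear wave equation with non-monotone nonlinearity: a review}, Rend. Istit.
Mat. Univ. Trieste 49 (2017), 207--214.

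[CaCu97] Cammaroto, F.; Cubiotti, P.: {\sl Implicit integral equations with
discontinuous right-hand side}, Comment. Math. Univ. Carolin. 38 (1997),
241--246.

[C83] Coron, J.-M.: {\sl Periodic solutions of a nonlinear wave equation without
assumption of monotonicity}, Math. Ann. 262 (1983), 273--285.

[F83] Fryszkowski, A.: {\sl Continuous selections for a class of non-convex
multivalued maps}, Studia Math. 76 (1983), 163--174.

[H82] Hofer, H.: {\sl On the range of a wave operator with nonmonotone
nonlinearity}, Math. Nachr. 106 (1982), 327--340.

[R67] Rabinowitz, P.: {\sl Periodic solutions of nonlinear hyperbolic partial
differential equations}, Comm. Pure Appl. Math. 20 (1967), 145--205.

[R71] Rabinowitz, P.: {\sl Time periodic solutions of nonlinear wave equations},
Manuscripta Math. 5 (1971), 165--194.

[Ri82] Ricceri, B.: {\sl Sur la semi-continuit\'e inf\'erieure de certaines
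multifonctions}, C. R. Acad. Sci. Paris S\'er. I 294 (1982), 265--267.

[W81] Willem, M.: {\sl Density of the range of potential operators}, Proc. Amer.
Math. Soc. 83 (1981), 341--344.

\end{document}
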